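\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\vr}{\varrho}
\renewcommand{\O}{\Omega}
\DeclareMathOperator{\diam}{diam}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definicion}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\title[GROMOV HYPERBOLICITY OF SUBDOMAINS]{GROMOV HYPERBOLICITY OF ARBITRARY SUBDOMAINS OF RIEMANN SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any non-exceptional Riemann surface and $E$ any closed subset such that $S^*=S\setminus E$ is connected. We prove that $S^*$, with its own Poincar\'e metric, is Gromov hyperbolic if and only if a graph recording how $E$ cuts $S$ at unit scale is hyperbolic and $E$ satisfies two explicit conditions at smaller scales. Nothing is assumed about the genus of $S$ or about the components of $E$. In particular, if $E$ is totally disconnected, then $S^*$ is hyperbolic exactly when $S$ is hyperbolic and $E$ is uniformly disconnected.
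\end{abstract}

\maketitle

\section{Introduction.}

This paper is about one question: for which Riemann surfaces $S$ and which closed sets $E\subset S$ is the Poincar\'e metric of $S^*=S\setminus E$ Gromov hyperbolic? We answer it for all $S$ and all $E$ (Theorem~\ref{t:main}). The first half of the proof finds three properties that the hyperbolicity of $S^*$ forces on the pair $(S,E)$, and the second half shows that they suffice. One consequence (Corollary~\ref{c:fill}) is that a hyperbolic surface stays hyperbolic when any set of its punctures is filled in, provided the new surface still has a Poincar\'e metric.

Deleting a set changes the Poincar\'e metric everywhere, and near the set it does so by an unbounded factor. The known criteria control this change by taking $E$ \emph{uniformly separated}. This means that $E$ is a union of compact sets $E_n$ with well separated neighborhoods of bounded topology and bounded boundary length. Portilla, Rodr\'{\i}guez and Tour\'{\i}s treated isolated points in \cite{PRT2}. In \cite{PRT3} they treated general $E_n$, with the uniform hyperbolicity of the deleted neighborhoods as part of the criterion. Gonzalo, Portilla, Rodr\'{\i}guez and Tour\'{\i}s \cite{GPRT}, whose paper is our starting point, removed that requirement for simply connected $E_n$. They showed that $S^*$ is then hyperbolic if and only if $S$ is hyperbolic and a number $D_{S^*}$, which measures the handles passing near the $E_n$, is finite. In genus zero they also allow sets with diameter bounded below which are surrounded by short curves. These theorems do not decide what happens when the components of $E$ accumulate or are not compact.

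More is known for plane domains. Bonk, Heinonen and Koskela \cite{BHK} and Balogh and Buckley \cite{BB} characterized the hyperbolicity of the quasihyperbolic metric by two properties of its geodesics, and Guo, Huang and Wang \cite{GHW} showed that one of the two is enough. Buckley and Herron \cite{BH} proved that the quasihyperbolic and Poincar\'e metrics of a plane domain are hyperbolic simultaneously. Karafyllia and Ntalampekos \cite{KN} identified the hyperbolic domains with the conformal images of uniform circle domains. Together with MacManus' work \cite{Ma}, these results essentially contain the planar case of Corollary~\ref{c:td}. In all of them the ambient space has no large-scale geometry to interfere with $E$. A general Riemann surface, by contrast, can be quasi-isometric to any graph of bounded degree.

Our three conditions are stated in Definitions \ref{d:trace} and \ref{d:cond}. The first is global: the \emph{trace graph}, which records only which points of $S^*$ can be joined by curves of unit diameter, is hyperbolic. The second says that small pieces of $E$ can be surrounded by curves which keep a proportional distance from $E$. The third says that no closed curve passes an odd number of times through a narrow gap between large pieces of $E$. They take the places, respectively, of the hyperbolicity of $S$, the uniform separation and the finiteness of $D_{S^*}$ in \cite{GPRT}. Unlike uniform separation, each of them is necessary.

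The proof of necessity rests on a weighted pencil of geodesics of bounded energy. We adapt this idea from the modulus estimates of \cite{BHK}, but we use it one scale at a time, so that no assumption on the global geometry of $S$ is needed. We then transfer hyperbolicity to the trace graph by Bowditch's criterion, in the manner of Kapovich and Rafi \cite{KR}. For sufficiency we use a criterion of Hume and Mackay \cite{HM}, and we show that a long quasigeodesic circle in $S^*$ must be visible in the trace graph. As in \cite{GPRT}, the constants depend only on those in the hypotheses, and not on $S$ or $E$. We do not make this dependence explicit.

\medskip

\noindent{\bf Notations and conventions.} Surfaces are connected and have no border. `Hyperbolic' always means hyperbolic in the sense of Gromov. We write $N(A,r)$ for the closed $r$-neighborhood of $A$. Intersection numbers are taken modulo $2$. The letter $c$ denotes positive constants which may change from line to line, and which depend only on the parameters of the statement being proved.

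\section{Background on Gromov spaces.}

\begin{definicion}
In a metric space put $(x|y)_w:=\frac12\big(d(x,w)+d(y,w)-d(x,y)\big)$. The space is $\d$-\emph{hyperbolic} if $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\d$ for all $x,y,z,w$.
\end{definicion}

We use the following facts about geodesic $\d$-hyperbolic spaces, all of which are in \cite{GH}. Geodesic triangles are $4\d$-thin. A quasigeodesic segment is within bounded Hausdorff distance of any geodesic with the same endpoints (Morse Lemma). Hyperbolicity is invariant under quasi-isometries, with control of the constants. Finally, there is $\e=\e(\d)\in(0,1]$ such that, for all points $w,x_0,\dots,x_n$ with $n\ge1$,
\begin{equation}\label{chain}
e^{-\e(x_0|x_n)_w}\le 6\sum_{i=1}^n e^{-\e(x_{i-1}|x_i)_w}\,.
\end{equation}

\begin{definicion}
A $K$-\emph{circle of length} $L$ in a metric space is a map $\g$ defined on $\RR/L\ZZ$ such that
$$
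|s-t|/K-K\le d(\g(s),\g(t))\le K|s-t|+K\,,
$$
where $|s-t|$ is the distance in $\RR/L\ZZ$.
\end{definicion}

\begin{teo}\label{t:circles}
$(1)$ In a geodesic $\d$-hyperbolic space, the length of a $K$-circle is bounded in terms of $\d$ and $K$.

$(2)$ There is an absolute constant $K_0$ with the following property. If every $1$-Lipschitz $K_0$-circle in a proper geodesic space has length at most $L$, then the space is $\d$-hyperbolic, where $\d$ only depends on $L$.
\end{teo}

Part (1) is the Morse Lemma applied to the two halves of the circle. Part (2) comes from \cite[Proposition 5.1]{HM}, which says that a connected graph is hyperbolic if and only if its $18$-bilipschitz embedded cycles have bounded length. One applies it to the graph whose vertices form a maximal $1$-separated set, two of them being adjacent when their distance is at most $3$. The constant $\d$ is uniform because a sequence of counterexamples could be joined by single edges into one graph.

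\begin{lema}\label{l:odd}
Let $Y$ be a $\d$-hyperbolic surface with a complete conformal metric, and let $\omega:H_1(Y;\ZZ/2)\to\ZZ/2$ be a nonzero homomorphism. Then there is a closed curve with $\omega=1$ whose length is bounded in terms of $\d$.
\end{lema}

\begin{proof}
Take a closed curve $\g$ with $\omega(\g)=1$ whose length is within $1$ of the infimum, parametrized by arclength. A geodesic from $\g(s)$ to $\g(t)$ splits $\g$ into two closed curves, and one of them has $\omega=1$. Hence $|s-t|\le d(\g(s),\g(t))+1$, and Theorem~\ref{t:circles} applies.
\end{proof}

\begin{teo}\emph{(\cite[Proposition 3.1]{Bo})}\label{t:guess}
Let $G$ be a connected graph and $H\ge0$. Suppose that to each pair of vertices $a,b$ there corresponds a connected subgraph $L(a,b)$ containing them. Assume that $L(a,b)\subset N\big(L(a,z)\cup L(z,b),H\big)$ for all vertices $a,b,z$, and that $\diam L(a,b)\le H$ whenever $d(a,b)\le1$. Then $G$ is $\d$-hyperbolic, where $\d$ only depends on $H$.
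\end{teo}

\section{Definitions and first results on Riemann surfaces.}

A Riemann surface $S$ is \emph{non-exceptional} if its universal cover is the unit disk $\DD$. Let $h_S$ be its Poincar\'e metric, and let $\iota$ be the minimum of $1$ and the injectivity radius of $h_S$. The \emph{thick metric} of $S$ is
$$
\sigma_S:=1000\,h_S/\iota\,.
$$
It turns cusps and thin collars into cylinders of roughly constant girth. Since $\iota$ is $1$-Lipschitz for $h_S$, every $\sigma_S$-ball of radius $10$ lies in a conformal chart, onto a round disk, in which $\sigma_S$ is between $1/2$ and $2$ times the Euclidean metric. Winding numbers, and the word `surround', refer to these charts. Note that a closed curve of diameter $s\le 2$ encloses a set of diameter at most $4s$.

\begin{lema}\label{l:thick}
$(S,h_S)$ is hyperbolic if and only if $(S,\sigma_S)$ is hyperbolic, and each hyperbolicity constant is bounded in terms of the other.
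\end{lema}

\begin{proof}
By the Collar Lemma \cite[Chapter 4]{Bu} there is an absolute $\e_0$ such that every component of $\{\iota<\e_0\}$ is an annulus about a cusp or a closed geodesic. Each such annulus is foliated by closed curves on which $\iota$ is constant. In both metrics these leaves are equidistant and have bounded length, and the distance from a leaf to $\{\iota\ge\e_0\}$ tends to infinity as $\iota\to0$.

Let $m$ be the metric which is assumed to be hyperbolic, and $m'$ the other one. If the leaves of an annulus do not separate $S$, Lemma~\ref{l:odd} gives a closed curve of bounded $m$-length crossing its core an odd number of times. This curve leaves the annulus, so $\iota\ge1/c$ on the whole annulus.

Let $\g$ be a $1$-Lipschitz $K_0$-circle for $m'$, and let $T$ be a large absolute constant. Suppose that $\g$ meets a separating leaf at $m'$-distance greater than $T$ from $\{\iota\ge\e_0\}$. If $\g$ stays within distance $T$ of this leaf, its length is bounded. Otherwise it meets both sides of a strip of width $T$ bounded by two leaves. The middle leaf of the strip separates $S$, so $\g$ meets it at two parameters with $|s-t|\ge T$. This is impossible for large $T$.

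We may therefore assume that $\g$ lies in a component $S_0$ of what remains of $S$ after removing all those leaves. On $S_0$ the two metrics are comparable, and $\p S_0$ consists of separating leaves of bounded length, at mutual distances bounded below. An $m$-geodesic between points of $S_0$ which leaves $S_0$ through one of these leaves returns through the same one. Replacing its excursions by arcs of leaves, we get $d_{m'}\le c\,d_m+c$ on $S_0$. Thus $\g$ is a $c$-circle for $m$, and Theorem~\ref{t:circles} finishes the proof.
\end{proof}

From now on $S$ is non-exceptional, $E\subset S$ is closed, and $S^*:=S\setminus E$ is nonempty and connected. \emph{The distance $d$, and all balls, diameters and neighborhoods, refer to $\sigma:=\sigma_S$ unless another metric is named.} Define the \emph{depth} and the \emph{quasihyperbolic metric} of $S^*$ by
$$
\vr(z):=\min\{1,d(z,E)\}\,,\qquad k:=\sigma/\vr\,.
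$$
We also write $k$ for the associated distance, which is complete. Two elementary facts will be used repeatedly.

(A) A curve of $k$-length $\ell$ starting at $z$ has $\sigma$-length at most $(e^\ell-1)\vr(z)$, and along it $e^{-\ell}\le\vr/\vr(z)\le e^\ell$.

(B) A connected set covered by $n$ balls $B(w,\vr(w)/2)$ has $k$-diameter at most $2n$. In particular, a connected set of diameter $R\le10$ on which $\vr\ge\eta$ has $k$-diameter at most $c(1+R/\eta)^2$.

The next Lemma is in the spirit of the estimates of Beardon and Pommerenke \cite{BP}. Its proof uses the Hahn metric (see \cite{Mi}).

\begin{lema}\label{l:k}
The metrics $k$ and $\sigma_{S^*}$ are comparable, with absolute constants. Hence $(S^*,h_{S^*})$ is hyperbolic if and only if $(S^*,k)$ is, and each hyperbolicity constant is bounded in terms of the other.
\end{lema}

\begin{proof}
Let $Y$ be non-exceptional and $z\in Y$. We claim that the supremum of $|f'(0)|_{\sigma_Y}$, over the injective holomorphic maps $f:\DD\to Y$ with $f(0)=z$, lies between two absolute constants. The embedded Poincar\'e disk of radius $\iota(z)$ gives the lower bound. For the upper bound, lift $f$ to $\tilde f:\DD\to\DD$ with $\tilde f(0)=0$. By Koebe's theorem $\tilde f(\DD)$ contains the disk of radius $|\tilde f'(0)|/4$, and the covering map is injective there. Hence $|\tilde f'(0)|\le c\,\iota(z)$, which proves the claim.

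It now suffices to prove the same bounds for $Y=S^*$ with $k$ in place of $\sigma_Y$. The chart at $z$ gives the lower bound. If $f:\DD\to S^*$ is injective, the claim for $S$, applied at each point of $\DD$, shows that $|f'(\zeta)|_\sigma\le c/(1-|\zeta|^2)$. So $f$ maps a disk of definite radius into the chart at $z$. Its image omits $E$, and Koebe's theorem gives $|f'(0)|_\sigma\le c\,\vr(z)$. The last assertion follows from Lemma~\ref{l:thick}.
\end{proof}

We need two facts from plane topology. The first is Zoretti's theorem \cite{Wh}: if $Y$ is a component of a compact plane set $Z$, then every neighborhood of $Y$ contains a Jordan curve which misses $Z$ and surrounds $Y$. The second is the following.

\begin{lema}\label{l:rims}
Let a curve $\beta$ in $S$ be covered by finitely many sets, each of which is a closed subarc of $\beta$ or a closed Jordan disk of diameter at most $1$. Call \emph{rim} of an arc the arc itself, and \emph{rim} of a disk its boundary. Then some subfamily covers $\beta$ and has rims with connected union.
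\end{lema}

\begin{proof}
Take a minimal subfamily covering $\beta$. No member contains another, so two members that meet have rims that meet. Now use that $\beta$ is connected.
\end{proof}

We can now state our conditions.

\begin{definicion}\label{d:trace}
The \emph{trace graph} $G=G(S,E)$ has the points of $S^*$ as vertices. Two of them are adjacent if they can be joined in $S^*$ by a curve of diameter at most $1$.
\end{definicion}

The graph only involves the way in which $E$ disconnects balls of unit size, and not the widths of the passages that $E$ leaves open. Its distance $d_G$ satisfies $d\le d_G\le k+1$.

\begin{definicion}\label{d:cond}
For $x\in E$ and $r>0$, let $\Delta(x,r)$ be $r$ plus the supremum of the diameters of the components of $E$ that meet $\overline B(x,r)$. Given $M\ge1$, consider the following conditions.
\begin{itemize}
\item[(I)] \emph{Surrounding condition.} Whenever $\Delta:=\Delta(x,r)\le1/M$, some Jordan curve in $B(x,M\Delta)$ surrounds $x$ and stays at distance at least $\Delta/M$ from $E$.
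\item[(II)] \emph{Gap condition.} Let $J$ be a path in $S$ of diameter at most $r\le1/M$, whose endpoints lie in components of $E$ of diameter at least $Mr$. Then every closed curve in $S^*$ has even intersection number with $J$.
\end{itemize}
\end{definicion}

Both conditions become weaker as $M$ grows.

\begin{obs}
None of the three conditions follows from the other two. Take $S=\DD$, and let $E$ be a union of sets $E_n$ placed very far apart. If $E_n$ consists of $n$ equally spaced points on a unit segment, only (I) fails. If $E_n$ is a pair of unit disks at distance $1/n$, only (II) fails. If $E_n$ is a disk of radius $n$, only the hyperbolicity of $G$ fails. The last example shows that $S$ can be hyperbolic when $G$ is not. The opposite happens when $S$ is not hyperbolic and $S^*$ is a small disk.
\end{obs}

\section{Consequences of hyperbolicity.}

Throughout this Section $(S^*,k)$ is $\d$-hyperbolic, Gromov products and geodesics refer to $k$, and $\e$ is the constant in \eqref{chain}.

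Fix a maximal set $Q\subset S^*$ whose points are at mutual $k$-distance at least $1/10$, and let $W_q$ be the closed $k$-ball of radius $1/10$ about $q\in Q$. These balls cover $S^*$, and $W_q\subset B(q,\vr(q)/9)$. The balls $B(q,\vr(q)/30)$ are pairwise disjoint. Comparing areas, we see that a $k$-ball of radius $3$ contains a bounded number of points of $Q$.

\begin{lema}\label{l:pencil}
Let $a\ne b$ and $z$ be points with $(a|b)_z\le H$, and let $\alpha$ be a curve in $S^*$ from $a$ to $b$. There are finitely many geodesics $\g_j$ from $z$ to points of $\alpha$, and weights $p_j\ge0$ with sum $1$, such that the numbers $m(q):=\sum\{p_j:\g_j\cap W_q\ne\varnothing\}$ satisfy
$$
m(q)\le c\,e^{-\e k(z,q)}\,,\qquad \sum_{k(z,q)\ge t}m(q)^2\le c\,e^{-\e t}\quad(t\ge0)\,.
$$
Here $c$ only depends on $\d$ and $H$.
\end{lema}

\begin{proof}
Let $f(w)$ be the infimum of $\sum_i e^{-\e(x_{i-1}|x_i)_z}$ over all finite chains from $a$ to $w$, with $f(a)=0$. Then $|f(w)-f(w')|\le e^{-\e(w|w')_z}$, and $f(b)\ge e^{-\e H}/6$ by \eqref{chain}.

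Choose points $a=w_0,w_1,\dots,w_n=b$ on $\alpha$ with $k(w_{j-1},w_j)\le1$. Let $\g_j$ be a geodesic from $z$ to $w_j$, and put
$$
f_j:=\max_{i\le j}f(w_i)\,,\qquad p_j:=(f_j-f_{j-1})/f_n\,.
$$
The intervals $(f_{j-1},f_j]$ are disjoint. If $p_j>0$, the $j$-th interval ends at $f(w_j)$ and has length at most $e^{-\e(k(z,w_j)-1)}$. If $\g_i$ and $\g_j$ both meet $W_q$, then $(w_i|w_j)_z$ and $k(z,w_j)$ are at least $k(z,q)-1$. Hence all the intervals that contribute to $m(q)$ lie in one interval of length $c\,e^{-\e k(z,q)}$. This is the first inequality.

For each integer $i\ge0$, a geodesic issuing from $z$ meets a bounded number of the $W_q$ with $i\le k(z,q)<i+1$. So the sum of $m(q)$ over these $q$ is bounded, and the second inequality follows from the first.
\end{proof}

\begin{teo}\label{t:trace}
The trace graph $G$ is hyperbolic, with a constant which only depends on $\d$.
\end{teo}

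\begin{proof}
We apply Theorem~\ref{t:guess}, taking for $L(a,b)$ the subgraph spanned by a geodesic $[a,b]$. The first hypothesis holds because $k$-triangles are thin and $d_G\le k+1$.

For the second, let $a\ne b$ be joined by a curve $\alpha\subset S^*$ of diameter at most $1$, and let $z\in[a,b]$. We must bound $n:=d_G(z,\alpha)$, and we may assume that $n\ge3$. Apply Lemma~\ref{l:pencil} with $H=0$. Each $\g_j$ has a final subarc of $\sigma$-length $1$. The points of this subarc lie in $\overline B(a,2)$, and their $d_G$-distance from $z$ is at least $n-1$. So the subarc is covered by balls $W_q$ with $q\in B(a,3)$ and $k(z,q)\ge n-3$. A geodesic has $\sigma$-length at most $c\,\vr(q)$ inside $W_q$. Averaging over $j$, and summing only over those $q$, we obtain
$$
1\le c\sum m(q)\vr(q)\le c\Big(\sum m(q)^2\Big)^{1/2}\Big(\sum\vr(q)^2\Big)^{1/2}\le c\,e^{-\e n/2},
$$
since $\sum\vr(q)^2$ is at most a constant times the area of $B(a,4)$. Hence $n$ is bounded.
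\end{proof}

The same pencil shows that, near $E$, a curve can avoid a geodesic only by going much closer to $E$.

\begin{lema}\label{l:deep}
Given $H,\Lambda\ge1$, there is $c_1=c_1(\d,H,\Lambda)$ with the following property. Suppose that $(a|b)_z\le H$ and $\vr(z)\le1/c_1$. If $\alpha$ joins $a$ to $b$ in $S^*$ and $\vr\ge\vr(z)/\Lambda$ on $\alpha$, then $k(z,\alpha)\le c_1$.
\end{lema}

\begin{proof}
If $a=b$ then $k(z,a)\le H$. Otherwise take the geodesics of Lemma~\ref{l:pencil}. Let $R\ge2$ be a constant to be chosen, and assume that $3R\vr(z)\le1$. Let $u(w)$ be the logarithm of the number $d(z,w)/\vr(z)$, truncated to the interval $[1,R]$, and let $o(q)$ be the oscillation of $u$ on $W_q$. Since $\vr(q)\le\vr(z)+d(z,q)$, we have
$$
o(q)\le c\,\frac{\vr(q)}{\vr(z)+d(z,q)}\,,
$$
and $o(q)=0$ if $d(z,q)>2R\vr(z)$. Therefore
$$
\sum_q o(q)^2\le c\int_{B(z,3R\vr(z))}\frac{dA(w)}{(\vr(z)+d(z,w))^2}\le c\log R\,.
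$$
If $\g_j$ leaves $B(z,R\vr(z))$, the sum of $o(q)$ over the balls that it meets is at least $\log R$. So the total weight of these geodesics is at most
$$
\frac1{\log R}\sum_q m(q)o(q)\le\frac c{\sqrt{\log R}}\,.
$$
Choose $R$ so that this is at most $1/2$.

The endpoints of the other geodesics lie in $B(z,R\vr(z))$ and have depth at least $\vr(z)/\Lambda$. They are covered by at most $c(R\Lambda)^2$ balls $W_q$. One of these balls meets $\alpha$ and has $m(q)\ge1/(cR^2\Lambda^2)$. The first inequality of Lemma~\ref{l:pencil} now bounds $k(z,q)$.
\end{proof}

Next we use Lemma~\ref{l:deep} to push a closed curve away from $E$, doubling its depth at each step.

\begin{lema}\label{l:push}
Let $y\in E$ and $0<s\le R\le1$. Call a closed curve in $S^*\cap B(y,3R)$ \emph{odd} if its winding number about $y$ is odd. Suppose that $\alpha_0\subset B(y,R)$ is odd, and that $N(\alpha_0,s)$ contains no odd curve of diameter at most $s$. Then $N(\alpha_0,s)$ contains an odd Jordan curve on which $\vr\ge s/c_2$, where $c_2$ only depends on $\d$ and on an upper bound for $R/s$.
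\end{lema}

\begin{proof}
Let $\alpha\subset N(\alpha_0,s/2)$ be an odd curve on which $\vr\ge\eta$, where $\eta/s$ is small in terms of $\d$ and $R/s$. Approximate $\alpha$ by a closed path in a square grid of mesh $\eta/10$ in the chart, and split this path into simple cycles. We obtain an odd Jordan curve $\alpha'\subset N(\alpha,\eta/2)$ of $k$-length at most $c(R/\eta)^2$.

We show that there is an odd curve $\beta$ with
\begin{equation}\label{step}
\vr\ge2\eta\ \text{ on }\beta\,,\qquad \beta\subset N\big(\alpha,\,c\,\eta\log(R/\eta)\big)\,,
\end{equation}
where $c$ only depends on $\d$. This implies the Lemma. Indeed, start with $\alpha_0$ and $\eta=2^{-j}s/c_2$ for large $j$, and iterate until $\eta=2s/c_2$. The displacements add up to less than $s/2$ if $c_2$ is large, and a last grid approximation produces the Jordan curve.

By the Morse Lemma there is $H=H(\d)\ge1$ such that $(a|b)_z\le H$ whenever $z$ lies on a curve from $a$ to $b$ whose subarcs have length at most $1$ plus twice the distance between their ends. Put
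$$
c_1:=c_1(\d,H,1)\,,\qquad T:=2c_1+2\,,\qquad \phi(w):=\exp\Big(\frac{d(w,\alpha)}{10\,e^{2T}\eta}\Big)\,.
$$
Define the \emph{cost} of a curve as its length for the metric $\phi k$. Among the odd curves in $N(\alpha,s/4)$, choose $\beta$ with cost within $1$ of the infimum. Comparison with $\alpha'$ shows that this cost is at most $c(R/\eta)^2$.

Since $\diam\beta>s$, each $w\in\beta$ lies on a subarc of $\sigma$-length $\eta$. As $\vr\le2R$ there, this subarc costs at least $\phi(w)\eta/(cR)$. Thus $\phi(w)\le c(R/\eta)^3$, which is the inclusion in \eqref{step}. In particular $\beta\subset N(\alpha,s/8)$.

Let $z$ be a point of $\beta$ of least depth, and suppose that $\vr(z)<2\eta$. Let $U$ be the closed $k$-ball of radius $2T$ about $z$. By (A), $\diam U\le4e^{2T}\eta\le s/8$. Hence $U\subset N(\alpha,s/4)$, no odd curve lies in $U$, and $\phi$ varies on $U$ by a factor of at most $2$. In particular $\beta\not\subset U$, so there is a subarc $\beta_0$ of $k$-length $2T$ centered at $z$. Call its endpoints $a$ and $b$.

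Replacing a subarc of $\beta_0$ by the geodesic between its ends, which lies in $U$, gives another competitor. So that subarc has length at most $1$ plus twice the distance between its ends, and therefore $(a|b)_z\le H$. The rest of $\beta$ joins $a$ to $b$ and has depth at least $\vr(z)$. By Lemma~\ref{l:deep} it contains a point $w$ with $k(z,w)\le c_1$.

The geodesic $[z,w]\subset U$ splits $\beta$ into two closed curves, each of which omits one half of $\beta_0$. One of them is odd, and it is cheaper than $\beta$ by at least $(T-2c_1)\min_U\phi\ge2$. This contradiction proves \eqref{step}.
\end{proof}

\begin{teo}\label{t:nec}
Conditions \emph{(I)} and \emph{(II)} hold with a constant $M$ which only depends on $\d$.
\end{teo}

\begin{proof}
We start with (II). Suppose that some closed curve in $S^*$ has odd intersection number with $J$. By Lemma~\ref{l:odd}, one such curve $\g$ has bounded $k$-length. It meets $J$, at a point of depth at most $r$, so $\diam\g\le cr$ by (A). If $M$ is large, $\g\cup J$ lies in a chart, and $\g$ has different winding numbers about the two endpoints of $J$. Then $\g$ encloses one of them, together with its whole component of $E$. That component has diameter at most $4cr$, which is impossible if $M>4c$.

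We now prove (I). Let $\Delta=\Delta(x,r)\le1/3$, and let $Y$ be the component of $x$ in the compact set $\big(E\cup\overline B(x,r)\big)\cap\overline B(x,2\Delta)$. By the boundary bumping theorem for continua, each point of $Y\setminus\overline B(x,r)$ lies in a connected subset of $E$ that meets $\overline B(x,r)$. Hence $Y\subset\overline B(x,\Delta)$. Zoretti's theorem gives a Jordan curve $\alpha_0\subset S^*\cap B(x,2\Delta)$ which surrounds $\overline B(x,r)$. Let $c_3:=20c_2\ge2$, where $c_2$ is the constant of Lemma~\ref{l:push} for $R/s=60$.

If $r<\Delta/c_3$, some component of $E$ of diameter at least $\Delta/3$ contains a point $y\in\overline B(x,r)$. No closed curve in $S^*$ of diameter at most $\Delta/20$ can wind about $y$. Lemma~\ref{l:push}, with $R=3\Delta$ and $s=\Delta/20$, gives a Jordan curve in $B(x,3\Delta)$ which surrounds $y$ and has depth at least $\Delta/c_3>r$. This curve also surrounds $x$.

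If $r\ge\Delta/c_3$, apply Lemma~\ref{l:push} with $y=x$, $R=3\Delta$ and $s=r/20$. Its hypothesis holds because $\alpha_0$ misses $\overline B(x,r)$, and $R/s\le60c_3$. Again we obtain the required curve.
\end{proof}

\section{Main results on hyperbolicity.}

\begin{teo}\label{t:main}
Let $S$ be a non-exceptional Riemann surface and $E\subset S$ a closed set such that $S^*:=S\setminus E$ is nonempty and connected. Then $S^*$, with its own Poincar\'e metric, is $\d^*$-hyperbolic for some $\d^*$ if and only if the trace graph $G(S,E)$ is $\d$-hyperbolic for some $\d$ and conditions \emph{(I)} and \emph{(II)} hold for some $M$.

Moreover, $\d^*$ can be taken to depend only on $\d$ and $M$, while $\d$ and $M$ can be taken to depend only on $\d^*$.
\end{teo}

\begin{proof}
The conditions are necessary by Lemma~\ref{l:k} and Theorems \ref{t:trace} and \ref{t:nec}.

Assume that they hold. Let $\g$ be a $1$-Lipschitz $K_0$-circle of length $L$ in $(S^*,k)$. By Lemma~\ref{l:k} and Theorem~\ref{t:circles}, it suffices to bound $L$ in terms of $\d$ and $M$. Until the last step, all constants depend only on $M$.

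Put $D:=\min\{1,\diam\g\}$. If $\vr(z)>2D$ at some $z\in\g$, then $\g\subset B(z,\vr(z)/2)$ and $L$ is bounded. So we assume that $\vr\le2D$ on $\g$.

Let $t:=D/c_4$, where $c_4$ is a large constant fixed in Claim 1. Let $F$ be the union of the components of $E$ of diameter at least $t$; it is a closed set. Let $\O$ be the component of $S\setminus F$ that contains $S^*$, and define on it
$$
\vr'(z):=\min\{t,d(z,F)\}\,,\qquad k':=\sigma/\vr'\,.
$$
We shall first replace $(S^*,k)$ by $(\O,k')$, then show that $\g$ stays away from $F$, and finally pass to the trace graph.

For $x\in E\setminus F$ and $r=\vr'(x)/2$ we have $r\le\Delta(x,r)\le2t$. If $c_4$ is large, condition (I) provides a closed Jordan disk $U_x$ with
\begin{equation}\label{disks}
B\Big(x,\frac{\vr'(x)}{2M}\Big)\subset U_x\,,\qquad \p U_x\subset S^*\cap B(x,2Mt)\,,\qquad \diam_k\p U_x\le c_5\,.
\end{equation}
The last bound comes from (B), and $c_5$ does not depend on $c_4$.

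\medskip

\noindent{\bf Claim 1.} \emph{If $c_4$ is large, each point $a\in\g\cap U_x$ satisfies $k(a,\p U_x)\le c$.}

\smallskip

Some point $a'\in\g$ has $d(a',x)\ge D/2$. For large $c_4$ it lies outside $U_x$, and (A) gives $k(a',\p U_x)\ge\log(c_4/4M)$. Fix $c_4$ so that this exceeds $c_6:=K_0(c_5+K_0)$. If $a$ is interior to $U_x$, consider the maximal open parameter interval about $a$ that is mapped into the interior. Its ends are mapped to $\p U_x$, so they are at distance at most $c_6$ in $\RR/L\ZZ$. The complementary interval passes through $a'$, so it is longer than $c_6$. Hence the first interval has length at most $c_6$, which proves the Claim.

\medskip

\noindent{\bf Claim 2.} \emph{We have $k(a,b)\le c\,k'(a,b)+c$ for all $a,b\in\g$. Consequently $\g$ is a $c$-circle in $(\O,k')$.}

\smallskip

Cut a $k'$-geodesic $\beta$ from $a$ to $b$ into $n\le c\,k'(a,b)+c$ closed arcs $\beta_i$, each contained in a ball $B\big(w_i,\vr'(w_i)/(20M)\big)$ with $w_i\in\beta_i$. If $\vr(w_i)\ge\vr'(w_i)/(10M)$, then $\beta_i$ lies in $S^*$ and has $k$-diameter at most $2$. Otherwise there is $x\in E\setminus F$ with $d(x,w_i)<\vr'(w_i)/(10M)$. In that case $\beta_i\subset U_x$ by \eqref{disks}, and we replace $\beta_i$ by $U_x$.

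Apply Lemma~\ref{l:rims} to this covering of $\beta$. It gives a connected union of at most $n$ rims in $S^*$, each of bounded $k$-diameter. By Claim 1, both $a$ and $b$ are within bounded $k$-distance of this union. This proves the inequality. On $\g$ we have $\vr'\ge\min\{t,\vr\}\ge\vr/(2c_4)$, so $\g$ is also Lipschitz for $k'$.

\medskip

\noindent{\bf Claim 3.} \emph{Either $L\le c$, or $d(\g,F)\ge t/c$.}

\smallskip

Suppose that $\tau:=d(\g,F)$ is attained at $z=\g(0)$. We choose constants $H,\Lambda,R,T$, in this order, and reach a contradiction if $L>4T$ and $\tau/t$ is small enough in terms of them.

Let $B$ be the round disk of radius $t/20$ about $z$ in the chart, and let $\O_0$ be the component of $B\setminus F$ that contains $z$. Every component of $F$ that meets $B$ also meets $\p B$, so $\O_0$ is simply connected. By Lemma~\ref{l:k}, the quasihyperbolic metric $k_0$ of $\O_0\subset S$ is comparable to its Poincar\'e metric $h_0$, with absolute constants. On $\O_0\cap B(z,t/200)$ the depth in $\O_0$ equals $d(\cdot,F)$. By (A), if $\tau/t$ is small then $k_0$ and $k'$ agree on as large a $k'$-ball about $z$ as we wish. All the constructions below take place in that ball.

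By Claim 2, $\g_0:=\g|_{[-T,T]}$ is a quasigeodesic in the hyperbolic plane $(\O_0,h_0)$, with constants independent of $T$. It is therefore within Hausdorff $h_0$-distance $H$ of the $h_0$-geodesic $g$ joining its endpoints, with $H$ independent of $T$. Choose $z'\in g$ within $h_0$-distance $H$ of $z$. By (A) there is $\Lambda>1$ such that $d(\cdot,F)\ge\tau/\Lambda$ on the closed $h_0$-neighborhood $\mathcal N$ of $g$ of radius $H$.

Consider the $h_0$-circle of radius $R$ about $z'$. For $T$ large in terms of $R$, the geodesic $g$ cuts it into two half-circles with common endpoints $a,b$. The $k_0$-Gromov product $(a|b)_{z'}$ is bounded by an absolute constant, by the Morse Lemma. The depth of $z'$ is comparable to $\tau$, and each half-circle is at $k_0$-distance at least $R/c$ from $z'$. We apply Lemma~\ref{l:deep} to the domain $\O_0$. If $R$ is large, it shows that the two half-circles contain points $w_1$ and $w_2$, respectively, with $d(w_i,F)<\tau/\Lambda$. These points lie outside $\mathcal N$.

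Let $J_0$ be the path formed by the $h_0$-geodesics from $w_1$ to $z'$ and from $z'$ to $w_2$. It crosses $g$ exactly once. Since $\mathcal N$ is convex, $\g_0$ is homotopic to $g$ in $\mathcal N$ with fixed endpoints, and for large $T$ these endpoints are not on $J_0$. So $\g_0$ has odd intersection number with $J_0$. If $T$ is large in terms of $R$, Claim 2 shows that the rest of $\g$ misses $J_0$.

Extend $J_0$ to a path $J$ by adding shortest paths from $w_1$ and $w_2$ to $F$. These miss $\g$, because $d(\cdot,F)<\tau$ on them. Thus $\g$ has odd intersection number with $J$. But $J$ ends on $F$, and $\diam J\le c\,\tau\le t/M$ if $\tau/t$ is small. This contradicts (II) and proves the Claim.

\medskip

We may now assume that $d(\g,F)\ge t/c$. If $D<1$, then $\g$ has diameter $c_4t$ and $\vr'\ge t/c$ on it. As in (B), its $k'$-diameter is bounded, and so is $L$ by Claim 2. There remains the case $D=1$, in which $t$ is a constant.

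\medskip

\noindent{\bf Claim 4.} \emph{If $D=1$, then $k'(a,b)\le c\,d_G(a,b)$ for all $a,b\in\g$.}

\smallskip

Let $\beta$ be a curve in $S^*$ from $a$ to $b$ made of $n$ pieces of diameter at most $1$. Put $\eta:=\min\{d(\g,F)/3,\ t/(5M)\}$, so that $\eta\ge1/c$. Triangulate $S$ with triangles of diameter at most $\eta$. Call a triangle \emph{good} if its distance to $\beta$ is at most $1$ and its distance to $F$ is at least $\eta$. Let $W$ be the component of the union of the good triangles that contains $a$. We show that $b\in W$.

Suppose not. The point $a$ is interior to $W$, so $\beta$ has odd intersection number with the mod $2$ cycle $\p W$. Each edge of $\p W$ belongs to a triangle that is not good. Call the edge \emph{near} if that triangle is at distance less than $\eta$ from $F$. The remaining edges are at distance greater than $1$ from $\beta$.

For each vertex $v$ of a near edge, fix a shortest path $\lambda_v$ from $v$ to $F$. For each near edge $e=vv'$, let $J_e$ be the path formed by $\lambda_v$, $e$ and $\lambda_{v'}$. Modulo $2$, the sum of the $J_e$ differs from $\p W$ only by the edges that are not near, and by some paths $\lambda_v$ issuing from vertices of those edges. All of these miss $\beta$. Hence $\beta$ has odd intersection number with some $J_e$.

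This path lies in $N(F,2\eta)$, so it misses $\g$. It ends on $F$ and has diameter at most $5\eta\le t/M$. Closing up $\beta$ with an arc of $\g$, we contradict (II).

So $a$ and $b$ are joined by a path in $N(\beta,2)$ on which $\vr'\ge\eta$. This path is covered by $cn$ balls of radius $\eta/2$ centered on it, and therefore $k'(a,b)\le cn$. The Claim follows.

\medskip

By Claims 2 and 4, we have $d_G-1\le k\le c\,d_G+c$ on $\g$. Thus $\g$ is a $c$-circle in $G$, and Theorem~\ref{t:circles} bounds $L$ in terms of $\d$ and $M$.
\end{proof}

When the components of $E$ are small, the trace graph can be replaced by $S$ itself.

\begin{coro}\label{c:small}
In the situation of Theorem~\ref{t:main}, suppose that every component of $E$ has diameter at most $1/100$. Then $S^*$ is hyperbolic if and only if $S$ is hyperbolic and conditions \emph{(I)} and \emph{(II)} hold, each surface being taken with its own Poincar\'e metric. The constants depend only on one another.
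\end{coro}

\begin{proof}
By Theorem~\ref{t:main} and Lemma~\ref{l:thick}, it suffices to show that $G$ is quasi-isometric to $(S,\sigma)$ with absolute constants. We know that $d\le d_G$. By Zoretti's theorem, each component of $E$ is surrounded by Jordan curves in $S^*$ as close to it as we wish. In particular, every point of $S$ is within distance $1/20$ of $S^*$.

It is now enough to prove that two points $a,b\in S^*$ with $d(a,b)\le1/5$ are adjacent in $G$ or equal. Join each of them by a curve in $S^*$ to a point at distance greater than $1$. Choose the Jordan curves so that they miss these two curves and bound disks of diameter at most $1/8$. These disks contain neither $a$ nor $b$. A shortest path from $a$ to $b$ in $S$ is covered by finitely many of the disks and finitely many subarcs lying in $S^*$. Lemma~\ref{l:rims} then gives a curve in $S^*$ from $a$ to $b$ of diameter less than $1$.
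\end{proof}

If $E$ is totally disconnected, then $S^*$ is connected, $\Delta(x,r)=r$, and condition (II) is empty. Condition (I) becomes uniform disconnectedness at small scales, and we obtain the following.

\begin{coro}\label{c:td}
Let $E$ be a closed, totally disconnected subset of a non-exceptional Riemann surface $S$. Then $S\setminus E$ is hyperbolic if and only if the following two conditions hold:
\begin{enumerate}
\item $S$ is hyperbolic.
\item There is $M$ such that, for every $x\in E$ and $0<r\le1/M$, some Jordan curve in $B(x,Mr)$ surrounds $x$ and stays at distance at least $r/M$ from $E$.
\end{enumerate}
The constants depend only on one another.
\end{coro}

In \cite{GPRT}, the passage from $S^*$ back to $S$ requires uniform separation, and the resulting constant depends on the separation parameters. For punctures, no hypothesis at all is needed.

\begin{coro}\label{c:fill}
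Let $S^*$ be a non-exceptional Riemann surface whose Poincar\'e metric is $\d^*$-hyperbolic, and let $S$ be obtained by filling in any set of its punctures. If $S$ is non-exceptional, then its Poincar\'e metric is $\d$-hyperbolic, where $\d$ only depends on $\d^*$.
\end{coro}

\begin{proof}
The added points form a closed discrete subset of $S$, so Corollary~\ref{c:td} applies.
\end{proof}

\end{document}
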